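# The decay rate of Neumann–Poincaré eigenvalues in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exponential decay of the Neumann–Poincaré eigenvalues $\lambda_n$ of a Jordan curve is governed by one conformal invariant $\kappa$: the least Green capacity of the set where a quasiconformal reflection in the curve fails to be anticonformal. The eigenvalues decay exponentially if and only if $\kappa<\infty$, and $\kappa$ determines the exponent up to an absolute factor. Every curve satisfies $\lambda_{n+1}\ge(c_0\lambda_1)^{6n}$ with an absolute constant $c_0>0$, so super-exponential decay occurs only for circles. For analytic curves with a rational Riemann map, and almost surely for a class of random analytic curves, we prove the exact law $\lim\lambda_n^{1/n}=e^{-2/\kappa}$.

## 1. Introduction

The Neumann–Poincaré operator of a $C^{1,\alpha}$ Jordan curve $\Gamma$ is
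$$\mathcal K^*\varphi(x)=\frac1{2\pi}\int_\Gamma\frac{\langle x-y,\nu_x\rangle}{|x-y|^2}\,\varphi(y)\,d\sigma(y).$$
On densities of mean zero its nonzero eigenvalues come in pairs $\pm\lambda_n$, with $\frac12>\lambda_1\ge\lambda_2\ge\cdots$. We append zeros if there are finitely many. The numbers $2\lambda_n$ are the singular values of the Grunsky operator (§2), and this defines $\lambda_n$ for every Jordan curve.

### Previous results

Ando, Kang and Miyanishi [AKM] proved that $\limsup\lambda_n^{1/n}\le e^{-\epsilon_\Gamma}$ for analytic $\Gamma$, where $\epsilon_\Gamma$ is their *modified maximal Grauert radius*. They showed that this is sharp for ellipses and limaçons, and left open whether it is sharp in general. For finitely smooth curves, polynomial upper bounds are proved in [MS, JL, FKM].

In the other direction, it is known that $\mathcal K^*$ has finite rank only for circles [Sh]. Miyanishi and Rozenblum [MR], who proved a Weyl law in three dimensions, pointed out two gaps in the planar theory. The asymptotics were known only for Möbius images of ellipses, and it was unknown whether super-exponential decay can occur. To my knowledge both problems have remained open.

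### New results

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary, and $\Delta=\widehat{\mathbb C}\setminus\overline{\mathbb D}$. The Green capacity of a compact subset $K$ of a domain $D$ is
$$\operatorname{cap}_DK=\inf\Big\{\frac1{2\pi}\int|\nabla u|^2:\ u\in C_c^\infty(D),\ u\ge1\text{ on }K\Big\}.$$
For Borel sets we use outer capacity, and we omit $D$ when $D=\mathbb D$. Thus $\operatorname{cap}\{|w|\le r\}=1/\log(1/r)$.

After a dilation, the exterior of $\Gamma$ is the image of $\Delta$ under a conformal map $g(w)=w+b_0+b_1/w+\cdots$.

**Definition.** The *reflection capacity* $\kappa=\kappa(\Gamma)\in[0,\infty]$ is the infimum of $\operatorname{cap}E$ over Borel sets $E\subset\mathbb D$ such that $g$ has a quasiconformal extension to the sphere with $\bar\partial g=0$ almost everywhere outside $E$. We put $\inf\emptyset=\infty$.

Ahlfors [Ah] bounded $\lambda_1$ by the size of the dilatation of such an extension. We show that the decay rate is controlled by the capacity of the set carrying the dilatation.

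**Theorem 1.** *For every Jordan curve and every $n\ge1$:*

*(a) $\lambda_1\lambda_2\cdots\lambda_n\le e^{-n(n+1)/\kappa}$;*

*(b) $\liminf_{m\to\infty}\lambda_m^{1/m}\ge e^{-12/\kappa}$;*

*(c) $\lambda_{n+1}\ge(c_0\lambda_1)^{6n}$, where $c_0>0$ is an absolute constant.*

Since $\lambda_n$ is nonincreasing, (a) and (b) give
$$e^{-12/\kappa}\le\liminf\lambda_n^{1/n}\le e^{-2/\kappa},\qquad \limsup\lambda_n^{1/n}\le e^{-1/\kappa}.$$
Also, $\lambda_1=0$ only for circles. This yields the following.

**Corollary.** *The eigenvalues decay exponentially if and only if they do so along a subsequence, and this happens if and only if $\kappa<\infty$. They decay super-exponentially along a subsequence only if $\Gamma$ is a circle.*

The next theorem gives the exact rate for a dense class of curves. The class includes all analytic boundaries of simply connected quadrature domains.

**Theorem 2.** *Let $\Gamma$ be an analytic Jordan curve other than a circle. Let $f$ map $\mathbb D$ conformally onto one side of $\Gamma$, and let $\Omega$ be the other side. Suppose that $f$ is rational or, more generally, meromorphic in $\mathbb C$ with finitely many critical and asymptotic values. Then*
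$$\lim_{n\to\infty}\lambda_n^{1/n}=e^{-2/\kappa}.$$
*Moreover $\kappa=\min\operatorname{cap}_\Omega K$, over compact sets $K\subset\Omega$ with connected complement outside which $f^{-1}$ has a single-valued meromorphic continuation.*

The same law holds for random curves.

**Theorem 3.** *Let $0<r<1$ and $a_k>0$, with $\sum ka_k\le1$ and $a_k^{1/k}\to1$. Let $\theta_k$ be independent and uniform on $[0,2\pi]$, and put*
$$g(w)=w+\sum_{k\ge1}a_kr^{k+1}e^{i\theta_k}w^{-k}.$$
*Almost surely, the curve $g(\mathbb T)$ satisfies $\lim\lambda_n^{1/n}=r^2=e^{-2/\kappa}$.*

In §7 we show that the exponent $\epsilon_\Gamma$ of [AKM] is not sharp, even up to a constant factor, and that exponential decay does not imply analyticity. We also show that Cassini ovals have rate $e^{-4/\kappa}$. So the exact law does not extend to all analytic curves, and the best constant in Theorem 1(b) lies between 4 and 12. I do not determine that constant, or whether $\lim\lambda_n^{1/n}$ always exists.

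The main step is Proposition 7: a single small eigenvalue forces the Riemann map to be close to a rational function that is univalent outside a set of controlled capacity.

## 2. Preliminaries

We use standard facts on univalent and quasiconformal maps from [Po, Le].

### The Grunsky operator

Let $\Sigma$ be the class of univalent maps $g=w+b_0+b_1/w+\cdots$ on $\Delta$. Write
$$\log\frac{g(w)-g(v)}{w-v}=-\sum_{j,k\ge1}\gamma_{jk}w^{-j}v^{-k},\qquad G_g=(\sqrt{jk}\,\gamma_{jk})_{j,k\ge1}.\tag{1}$$
Then $\gamma_{j1}=b_j$, and Grunsky's inequality says that $\|G_g\|\le1$ on $\ell^2$. The singular values of a bounded operator are
$$s_n(A)=\inf_{\operatorname{rank}A_0<n}\|A-A_0\|=\sup_{\dim V=n}\ \min_{x\in V,\ \|x\|=1}\|Ax\|.\tag{2}$$

For a $C^{1,\alpha}$ curve, $\mathcal K^*$ on mean-zero densities is similar to $\frac12\begin{pmatrix}0&\overline{G_g}\\ G_g&0\end{pmatrix}$ [JL, Proposition 3.1]. Hence $\lambda_n=\frac12s_n(G_g)$. We take this as the definition of $\lambda_n(g)$ for all $g\in\Sigma$. By (2), $\lambda_n(g)$ is lower semicontinuous under locally uniform convergence.

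Define $T=T_g$ by $T1=0$ and $Tw^k=\sum_jk\gamma_{jk}w^{-j}$. Its matrix is $G_g$ in the orthonormal bases $w^{\pm k}/\sqrt k$ of the Dirichlet spaces of $\mathbb D$ and $\Delta$. Differentiating (1) gives
$$\frac{g'(v)}{g(v)-g(w)}=\sum_{k\ge0}(w^k+Tw^k)\,v^{-k-1},\qquad|v|>|w|>1.\tag{3}$$
The coefficient of $v^{-k-1}$ on the left is a monic polynomial of degree $k$ in $g(w)$, the Faber polynomial. Therefore
$$\{p+Tp:\ p\text{ a polynomial}\}=\{F\circ g:\ F\text{ a polynomial}\}.\tag{4}$$
In particular, **the graph of $T$ is an algebra**.

By (1), $G_g$ has the same singular values as the integral operator on $L^2(\Delta,dA/\pi)$ with the Bergman–Schiffer kernel [BS]
$$\Lambda(w,v)=\frac{g'(w)g'(v)}{(g(w)-g(v))^2}-\frac1{(w-v)^2}.$$

### Möbius invariance

The kernel $\Lambda$ shows that $\lambda_n(g)$ is unchanged if we precompose $g$ with an automorphism of $\Delta$ and renormalize by a Möbius map. For smooth curves, $\lambda_n$ is also invariant under Möbius maps that exchange the two sides [Sc].

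The invariant $\kappa$ is preserved by both kinds of map. Indeed, extensions of $g$ correspond to quasiconformal reflections $\sigma=g\circ(1/\bar w)\circ g^{-1}$ in $\Gamma$. So $\kappa$ is the infimum of the Green capacity, in the exterior, of the set where $\sigma$ is not anticonformal. A test function equal to 1 near this set keeps its Dirichlet integral under $\sigma$. Hence either side gives the same value.

### Quasiconformal filling

Call a compact set $K\subset\mathbb D$ *regular* if its complement is connected and there is a continuous function $u$ equal to 1 on $K$, equal to 0 on $\overline\Delta$, and harmonic elsewhere. We call $u$ the *potential* of $K$. Its Dirichlet integral and its total flux both equal $2\pi\operatorname{cap}K$.

**Lemma 4.** *Let $K$ be regular, with potential $u$ and $\operatorname{cap}K\le c$. Suppose $g\in\Sigma$ extends univalently to $\widehat{\mathbb C}\setminus K$. For $0<\delta<1$ there is a $Q$-quasiconformal map of the sphere equal to $g$ on $\{u\le1-\delta\}$, where $Q$ depends only on $c$ and $\delta$. In particular, $\kappa\le\operatorname{cap}K$.*

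*Proof.* Choose a regular value $s\in(1-\delta,1-\delta/2)$. By the minimum principle, the components $D$ of $\{u>s\}$ are Jordan domains. They are finite in number and have analytic boundaries. The complement of $g(\{u\le s\})$ consists of corresponding Jordan domains $D'$. Each set $D\setminus K$ is connected, so injectivity gives $g(D\setminus K)\subset D'$.

On $D$ put $\chi=(1-u)/(1-s)$. Then $0\le\chi\le1$, with $\chi=1$ on $\partial D$ and $\chi=0$ on $K$. Also $\|\nabla\chi\|_2^2\le8\pi c/\delta^2$.

Mark four points on $\partial D$ so that $D$ is a quadrilateral of modulus 1. Let $0\le\phi\le1$ be its extremal harmonic function, for either pair of opposite sides. Extend $(\chi\phi)\circ g^{-1}$ by zero to all of $D'$. This is an admissible function for the image quadrilateral, and its Dirichlet integral is at most $(1+\|\nabla\chi\|_2)^2$.

It follows that, in conformal half-plane coordinates, $g:\partial D\to\partial D'$ is quasisymmetric with a constant depending only on $c$ and $\delta$. Use the Beurling–Ahlfors extension in each $D$. The last assertion follows from $\operatorname{cap}\{u\ge1-\delta\}=\operatorname{cap}K/(1-\delta)$. ∎

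## 3. The upper bound

The following product estimate is modelled on Parfenov's estimates for embedding and Hankel operators [Pa]. We need it with no constant depending on $K$.

**Lemma 5.** *If $g\in\Sigma$ extends univalently outside a compact set $K\subset\mathbb D$, then $\lambda_1\cdots\lambda_n\le e^{-n(n+1)/\operatorname{cap}K}$.*

*Proof.* Enlarge $K$, increasing its capacity arbitrarily little. We may then assume that $K$ is a finite union of disjoint smooth closed Jordan domains, and that $g$ is univalent near the closure of $D=\widehat{\mathbb C}\setminus K$. Let $c=\operatorname{cap}K$ and let $u$ be the potential.

Let $\mathcal D(D)$ be the space of holomorphic functions on $D$ with $F(\infty)=0$ and $\|F\|^2=\frac1\pi\int_D|F'|^2<\infty$. Let $J:\mathcal D(D)\to\mathcal D(\Delta)$ be restriction, a compact operator. We claim that
$$\prod_{l\le n}s_l(J)^2\le e^{-n(n+1)/c}.\tag{5}$$

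Put $Q_s(F)=\frac1\pi\int_{\{u<s\}}|F'|^2$ for $0<s<1$. A regular level set $\{u=s\}$ consists of curves with fluxes $2\pi c_j$, where $\sum c_j=c$. Orient them as the boundary of $\{u<s\}$ and parametrize them by $d\theta=|\nabla u|\,|dw|$. On the $j$th curve write $F=\sum_{k\in\mathbb Z}F_{jk}e^{ik\theta/c_j}$. Green's formula and the coarea formula give
$$Q_s(F)=\sum_{j,k}k|F_{jk}|^2,\qquad \dot Q_s(F):=\frac{d}{ds}Q_s(F)=2\sum_{j,k}\frac{k^2}{c_j}|F_{jk}|^2.$$

Fewer than $l$ pairs $(j,k)$ satisfy $0<k<lc_j/c$. So every $l$-dimensional subspace contains a nonzero $F$ for which those coefficients vanish. For this $F$ we have $\dot Q_s(F)\ge(2l/c)Q_s(F)$.

Hence, on any $n$-dimensional space $V$, the $l$th smallest eigenvalue of $\dot Q_s$ relative to $Q_s$ is at least $2l/c$. Summing over $l$ gives
$$\frac d{ds}\log\det(Q_s|_V)\ge\frac{n(n+1)}c.$$
Integrate over $0<s<1$, with $V$ spanned by the first $n$ singular vectors of $J$. This proves (5).

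Now let $\mathcal L$ be the operator with kernel $\Lambda$ on $L^2(D,dA/\pi)$. Up to sign and unitary changes of variable, its two terms are the compressions of the Beurling transform to $g(D)$ and to $D$. Thus $\|\mathcal L\|\le2$.

The kernel $\Lambda$ is symmetric, and $\Lambda(\cdot,v)$ is the derivative of the single-valued holomorphic function
$$\frac1{w-v}-\frac{g'(v)}{g(w)-g(v)}.$$
Therefore $\mathcal L=P\mathcal L\bar P$, where $P$ projects onto $\{F':F\in\mathcal D(D)\}$ and $\bar P$ onto the conjugate space. The compression of $\mathcal L$ to $\Delta$ is $(1_\Delta P)\mathcal L(\bar P1_\Delta)$, and both outer factors have the singular values of $J$. Horn's inequality gives
$$\prod_{l\le n}s_l(G_g)\le2^n\prod_{l\le n}s_l(J)^2.$$
Together with (5), this proves the lemma. ∎

**Proof of Theorem 1(a).** Let $g$ have an extension whose Beltrami coefficient $\mu$ vanishes outside $E$. Choose increasing compact sets $K_j\subset E$ that exhaust $E$ up to a null set. Let $g_j=w+b_0+O(1/w)$ be the quasiconformal map with coefficient $\mu1_{K_j}$.

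Then $g_j\to g$ locally uniformly in $\mathbb C$. Lemma 5 applies to $g_j$, with $\operatorname{cap}K_j\le\operatorname{cap}E$. Use lower semicontinuity and take the infimum over $E$. ∎

## 4. A small eigenvalue forces univalent continuation

Let $P_+$ and $P_-$ be the projections of $L^2(\mathbb T)$ onto $H^2$ and its orthogonal complement $H^2_-$. The Hankel operator with symbol $\phi\in L^\infty$ is $H_\phi f=P_-(\phi f)$, for $f\in H^2$. We use the following form of the theorem of Adamyan, Arov and Krein.

> **Theorem** [AAK]. For $\phi\in L^\infty$ and $m\ge0$ there is a Blaschke product $\beta$ of degree at most $m$ with $\|H_{\beta\phi}\|\le s_{m+1}(H_\phi)$.

We will need one Blaschke product for a whole linear family of symbols. The tool is a quantitative version of Flanders' lemma [Fl] on linear spaces of matrices of bounded rank.

**Lemma 6.** *Let $x\mapsto A_x$ be a compact linear map from a complex Hilbert space $X$ into the Hilbert–Schmidt operators between two Hilbert spaces. Suppose that, for $\|x\|\le1$, $A_x$ is the sum of an operator of rank at most $m$ and one of Hilbert–Schmidt norm at most 1. Then there is $x_0$ with $\|x_0\|\le1$ such that $A=A_{x_0}$ satisfies*
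$$|\langle A_xf_1,f_2\rangle|^2\le(m+1)\|x\|^2\,\big(\|f_1\|^2+\|Af_1\|^2\big)\big(\|f_2\|^2+\|A^*f_2\|^2\big)$$
*for all $x,f_1,f_2$.*

*Proof.* Put
$$\Theta(x)=\log\det(I+A_x^*A_x)-(m+1)\|x\|^2.$$
If $\|x\|=1$, the singular values $\sigma_i$ of $A_x$ satisfy $\sum_{i>m}\sigma_i^2\le1$. Hence, for $t\ge1$,
$$\frac d{dt}\Theta(\sqrt t\,x)=\sum_i\frac{\sigma_i^2}{1+t\sigma_i^2}-(m+1)\le0.$$
By compactness, $\Theta$ is weakly upper semicontinuous on the unit ball. It therefore attains a global maximum at some $x_0$ in that ball.

Let $M=(I+A^*A)^{-1}$. Then $I-AMA^*=(I+AA^*)^{-1}$. At $z=0$ we obtain
$$\begin{aligned}0\ge\partial_z\partial_{\bar z}\Theta(x_0+zx)&=\operatorname{tr}(MA_x^*A_x)-\operatorname{tr}(MA_x^*AMA^*A_x)-(m+1)\|x\|^2\\&=\big\|(I+AA^*)^{-1/2}A_x(I+A^*A)^{-1/2}\big\|_{HS}^2-(m+1)\|x\|^2.\end{aligned}$$
The operator norm is at most the Hilbert–Schmidt norm, so the claim follows. ∎

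For $\rho>1$ write $g_\rho(w)=g(\rho w)/\rho$.

**Proposition 7.** *For each $\rho>1$ there is a constant $C_\rho$ with the following property. Let $g\in\Sigma$, $n\ge1$ and $\varepsilon>\lambda_{n+1}(g)$, and suppose that $\eta:=C_\rho\sqrt n\,\varepsilon<1$. Then there are a rational function $R\in\Sigma$ and a regular compact set $K\subset\mathbb D$ such that*
$$|R-g_\rho|\le\eta\ \text{ on }\Delta,\qquad R\text{ is univalent outside }K,\qquad\operatorname{cap}K=\frac{12n}{\log(1/\eta)}.$$

*Proof.* We may assume $b_0=0$. Put $r=\rho^{1/3}$, $h=g_r$, $T=T_h$ and $\delta=\sqrt n\,\varepsilon$. We will take $C_\rho\ge1$, so $\delta<1$. Constants $C$ below depend only on $\rho$.

**Step 1: a family of Hankel operators of almost finite rank.** The matrix of $T:H^2\to H^2_-$ on nonconstant monomials is
$$\operatorname{diag}(j^{-1/2}r^{-j})\;G_g\;\operatorname{diag}(k^{1/2}r^{-k}).$$
So $T$ is within $C\varepsilon$, in Hilbert–Schmidt norm, of an operator of rank at most $n$. Moreover, the coefficient of $w^{-j}$ in $Tp$ has modulus at most $Cr^{-j}\|p\|_2$.

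Let $p$ and $f$ be polynomials and put $\phi=p+Tp$. By (4), the product $\phi\cdot(f+Tf)$ lies in the graph of $T$. This says that
$$H_{Tp}f=P_-(\phi f)=TP_+\big(\phi\,(f+Tf)\big)-P_-(\phi\,Tf).\tag{6}$$

Let $X=\{p\in H^2:p'\in H^2\}$ with its Sobolev norm. Then $\|\phi\|_\infty\le C\|p\|_X$, and (6) extends to all $p\in X$ and $f\in H^2$. Each of the two terms on the right of (6) has $T$ as a factor. So there is $\varepsilon_1=C\varepsilon$ such that, whenever $\|p\|_X\le1$, the operator $H_{Tp}$ is within $\varepsilon_1$ in Hilbert–Schmidt norm of an operator of rank at most $2n$.

The map $p\mapsto H_{Tp}$ is compact into the Hilbert–Schmidt class. This follows from the coefficient bound and the identity $\|H_\phi\|_{HS}^2=\sum_{j\ge1}j|\hat\phi(-j)|^2$.

**Step 2: a common denominator.** Apply Lemma 6 to $A_p=H_{Tp}/\varepsilon_1$ with $m=2n$. We obtain $p_0$ and $A=A_{p_0}$. By [AAK] there is a Blaschke product $\beta$ of degree at most $2n$ with $\|H_{\beta Tp_0}\|\le\varepsilon_1$. Thus
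$$\|A\beta\|\le1,\qquad\|A^*(\bar\beta f)\|\le\|f\|\quad(f\in H^2_-).$$
Take $f_1=\beta$ and $f_2=\bar\beta f$ in Lemma 6. Since $\langle H_{Tp}\beta,\bar\beta f\rangle=\langle\beta^2Tp,f\rangle$, we get
$$\|P_-(\beta^2Tp)\|_2\le C\delta\|p\|_X\qquad\text{for all }p\in X.$$

Let $q$ be the monic polynomial with the zeros of $\beta^2$, so $\deg q\le4n$. We have
$$Tp=P_-\big(\bar\beta^2P_+(\beta^2Tp)\big)+P_-\big(\bar\beta^2P_-(\beta^2Tp)\big).$$
The first term is a sum of principal parts at the zeros of $q$. Hence for every $p\in X$ there is a polynomial $N_p$ with
$$\deg N_p<\deg q,\qquad\|Tp-N_p/q\|_2\le C\delta\|p\|_X.\tag{7}$$

For the single function $h=w+Tw$, apply [AAK] directly to $Tw$ and use the same decomposition. This gives $R=w+N/q_1$ with $\|R-h\|_2\le C\delta$, where $\deg N<\deg q_1\le2n$ and the zeros of $q_1$ lie in $\mathbb D$. Since $R-h\in H^2_-$,
$$|R(w)-h(w)|+\Big|\frac{R(w)-R(v)}{w-v}-\frac{h(w)-h(v)}{w-v}\Big|\le C\delta\qquad(|w|,|v|\ge r).\tag{8}$$

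**Step 3: an approximate reciprocal of the divided difference.** Let
$$\Phi(w,v)=\frac{w-v}{h(w)-h(v)}.$$
By (1) and Grunsky's inequality, $\Phi$ and $1/\Phi$ are holomorphic and bounded by $C$ on $\overline\Delta\times\overline\Delta$.

For $|v|=r$ put $p_v(w)=1/(v-w)$, so that $\|p_v\|_X\le C$. Identity (3) gives
$$\Phi(w,v)=\frac{1+(v-w)\,Tp_v(w)}{h'(v)}.$$
By (7), $\Phi(\cdot,v)$ is within $C\delta$ in $L^2(r\mathbb T)$ of the space $\{P/q:\deg P\le\deg q\}$. This space does not depend on $v$.

Let $\Pi$ be the orthogonal projection onto it, and put $\Psi=(\Pi\otimes\Pi)\Phi$. Since $\Phi$ is symmetric, $\|\Phi-\Psi\|\le C\delta$ in $L^2(r\mathbb T\times r\mathbb T)$. Both functions are holomorphic on $\Delta\times\Delta$, so $|\Phi-\Psi|\le C\delta$ for $|w|,|v|\ge r^2$.

Together with (8), this shows that the rational function
$$Z(w,v)=\Psi(w,v)\,\frac{R(w)-R(v)}{w-v}-1$$
satisfies $|Z|\le C\delta$ for $|w|,|v|\ge r^2$. Its denominator divides $(qq_1)(w)\,(qq_1)(v)$, and $\deg qq_1\le6n$.

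**Step 4: univalence.** Replace $R$ by $R(r^2w)/r^2$ and $Z$ by $Z(r^2w,r^2v)$. For a suitable $C_\rho$ we then have $|R-g_\rho|\le\eta$ on $\overline\Delta$ and $|Z|\le\eta$ on $\overline\Delta\times\overline\Delta$.

Let $B$ be a Blaschke product of degree $6n$ whose zeros include the rescaled zeros of $qq_1$. The maximum principle, applied in each variable in turn, gives
$$|Z(w,v)|\le\frac{\eta}{\min(1,|B(w)|)\,\min(1,|B(v)|)}.$$

Put $K=\{|B|\le\sqrt\eta\}$. For $w,v\in\mathbb C\setminus K$ we have $|Z(w,v)|<1$, so the divided difference of $R$ does not vanish. Also $R$ has no finite pole outside $K$. Thus $R$ is univalent on $\widehat{\mathbb C}\setminus K$.

On $\mathbb D\setminus K$ the potential of $K$ is $\log|B|/\log\sqrt\eta$. Its flux gives $\operatorname{cap}K=12n/\log(1/\eta)$. ∎

## 5. The lower bounds

**Proof of Theorem 1(b).** Suppose $\liminf\lambda_n^{1/n}<e^{-\tau}$ for some $\tau>0$. We must show that $\kappa\le c:=12/\tau$.

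Take $\rho_j\downarrow1$, and choose $n_j\to\infty$ with $C_{\rho_j}\sqrt{n_j}\,\lambda_{n_j+1}<e^{-\tau n_j}$. Apply Proposition 7 with $\eta=e^{-\tau n_j}$. We obtain maps $R_j$ that converge to $g$ locally uniformly on $\Delta$ and are univalent outside regular sets of capacity $c$. Let $u_j$ be the potentials of these sets.

Fix $0<\delta<1$. Lemma 4 gives $Q$-quasiconformal maps $\tilde R_j$ equal to $R_j$ on $\{u_j\le1-\delta\}$, with $Q$ independent of $j$. Along a subsequence:

- $\tilde R_j$ converges to a quasiconformal extension $\tilde g$ of $g$, and $\bar\partial\tilde R_j\rightharpoonup\bar\partial\tilde g$ in $L^2(\mathbb D)$;
- $u_j$ converges to some $u$, weakly in $W_0^{1,2}(\mathbb D)$ and strongly in $L^2$, and $\int|\nabla u|^2\le2\pi c$.

The identity $(1-\delta-u_j)_+\,\bar\partial\tilde R_j=0$ passes to the limit. Hence $\bar\partial\tilde g=0$ almost everywhere outside $E=\{u\ge1-\delta\}$.

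Take $u$ to be a quasicontinuous Borel representative. Then $u/(1-\delta)$ is admissible for the capacity of $E$, so $\operatorname{cap}E\le c/(1-\delta)^2$. Let $\delta\to0$. ∎

**Proof of Theorem 1(c).** Let $\|S_g\|=\sup_\Delta(|w|^2-1)^2|S_g(w)|$, where $S_g$ is the Schwarzian derivative. If $\|S_g\|<2$, the Ahlfors–Weill extension of $g$ has $\|\mu\|_\infty\le\|S_g\|/2$. Also $\|G_g\|\le\|\mu\|_\infty$ for any extension [Po, §9.4]. Since $\|G_g\|\le1$ in any case, we always have $\lambda_1\le\|S_g\|/4$.

At infinity, $(|w|^2-1)^2|S_g|$ equals $6|b_1|$. Möbius invariance lets us move any point of $\Delta$ to infinity. So we may assume $\lambda_1\le2|b_1|$.

Let $\varepsilon>\lambda_{n+1}$ and $\eta=C_2\sqrt n\,\varepsilon$. If $\eta<1$, Proposition 7 with $\rho=2$ and Lemma 5 give
$$\frac{|b_1|}4\le|b_1(R)|+\eta\le2\lambda_1(R)+\eta\le3\eta^{1/(6n)}.$$
Thus $\lambda_1\le24\,\eta^{1/(6n)}$, which is trivially true also when $\eta\ge1$. The factor $(C_2\sqrt n)^{1/(6n)}$ is bounded by an absolute constant. Let $\varepsilon\downarrow\lambda_{n+1}$. ∎

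## 6. The exact rate

Both proofs use the following observation. Suppose $0<c<\infty$, $\kappa\le c$, and
$$\lambda_1\cdots\lambda_n\ge e^{-(1+o(1))n^2/c}.\tag{9}$$
Then Theorem 1(a) forces $\kappa=c$ and $\sum_{k\le n}\log(1/\lambda_k)\sim n^2/c$. The terms of this sum are nondecreasing. Compare the $n$th term with their averages over $[(1-\delta)n,n]$ and $[n,(1+\delta)n]$, and let $\delta\to0$. This gives $\lambda_n^{1/n}\to e^{-2/\kappa}$.

### Proof of Theorem 2

After a Möbius map, $\Omega$ is the bounded side of $\Gamma$ and $g$ is meromorphic on $\widehat{\mathbb C}\setminus\{0\}$. The map $g$ is a covering over the complement of a finite set $Y$.

So $\psi=g^{-1}$ continues from the exterior along every path in $\Omega\setminus Y$. The continuation is not single-valued. Otherwise it would be injective, hence a Möbius map, and $\Gamma$ would be a circle.

We use Stahl's theorem on cuts of minimal capacity ([St]; see [BSY, Theorem S]). For such a function it gives a compact set $K\subset\Omega$ that attains the minimum in Theorem 2 and has these properties:

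1. $K$ is a finite union of analytic arcs and their endpoints, and its complement is connected.
2. $\psi$ is single-valued and meromorphic outside $K$, and its jump across each arc is not identically zero.
3. The potential $u$ of $K$ in $\Omega$ has equal normal derivatives on the two sides of each arc.

The rest of the proof uses only these three properties. Put $c=\operatorname{cap}_\Omega K$.

Since $g\circ\psi$ is the identity, $\psi$ maps $\widehat{\mathbb C}\setminus K$ conformally onto a domain $\widehat{\mathbb C}\setminus K'$. Here $K'\subset\mathbb D$ is a finite union of nondegenerate continua. Its potential $\tilde u$ equals $u\circ g$ on $\mathbb D\setminus K'$, and $\operatorname{cap}K'=c$.

By Lemma 4, $\kappa\le c$. It remains to prove $\liminf\lambda_n^{1/n}\ge e^{-2/c}$, since this implies (9).

**Step 1: test functions.** The function $u$ is the Green potential of a measure $\nu$ of mass $c$ on $K$. Let $V(z)=\int\log|z-\zeta|\,d\nu(\zeta)$. Extend $u$ harmonically across $\Gamma$. Then $u+V=\operatorname{Re}\Xi$ for a function $\Xi$ holomorphic near $\overline\Omega$.

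Let $S$ be the finite set consisting of $K\cap Y$ and the endpoints of the arcs. Fix a small $\delta>0$. For large $t$, let $\mathcal F_t$ be the space of functions $F=pe^{-t\Xi}$, where $p$ is a polynomial of degree at most $ct$ vanishing to order at least $\delta t$ at each point of $S$. Its dimension is
$$N=(c-\delta|S|)t+O(1).$$
If $\max_K|F|=1$, the maximum principle for $\log|p|-tV$ outside $K$ gives
$$|F|\le e^{t(1-u)}\quad\text{on a fixed neighbourhood of }\overline\Omega.\tag{10}$$

We claim that
$$s_N(G_g)>e^{-2(1+\delta)t}\quad\text{for all large }t.\tag{11}$$
Letting $\delta\to0$ in (11) gives the required lower bound.

Suppose (11) fails along a sequence $t\to\infty$. Constants below are independent of $t$. For $F\in\mathcal F_t$ write $F\circ g=U+A$ on $\mathbb T$, with $U\in H^2$ and $A\in H^2_-$. By (4) and Runge's theorem, $A=TU$.

The space $\mathcal F_t$ contains no nonzero constant, so the map $F\mapsto U$ modulo constants is injective. By (2) we can choose $F\in\mathcal F_t$ with
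$$\max_K|F|=1,\qquad\|A\|_{\mathcal D}\le e^{-2(1+\delta)t}\|U\|_{\mathcal D},$$
where $\|\cdot\|_{\mathcal D}$ is the Dirichlet norm.

**Step 2: global estimates.** By (10) and Cauchy's estimate at distance $1/t$ from $\mathbb T$, we have $\|U\|_{\mathcal D}\le Cte^t$. Also by (10), $|\hat A(-j)|\le e^tr_0^j$ for a fixed $r_0<1$. Split the Fourier series of $A$ at a large multiple of $t$. This gives
$$|A|\le t^Ce^{-(1+2\delta)t}\quad\text{on }\mathbb T.$$

The function $A=F\circ g-U$ continues holomorphically to $\widehat{\mathbb C}\setminus K'$. By the coarea formula, some regular level set $\{\tilde u=s\}$ with $1-2/t<s<1-1/t$ has length at most $Ct$. On this set $|F\circ g|\le e^2$. Outside it, $A$ is the Cauchy integral of $F\circ g$ over it, because $U$ contributes zero.

By Beurling's estimate, $\tilde u$ is Hölder continuous of order $\frac12$. So this level set has distance at least $C^{-1}t^{-2}$ from $\{\tilde u=1-3/t\}$. On the latter set, $|A|$ and hence $|U|$ are at most $t^C$. The maximum principle now gives
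$$\begin{aligned}|U|&\le t^C&&\text{on }\{\tilde u\ge1-3/t\},\\ |A|&\le t^Ce^{-(1+2\delta)t(1-\tilde u)}&&\text{on }\{\tilde u\le1-3/t\}.\end{aligned}\tag{12}$$

**Step 3: $F$ is polynomially bounded near the arcs.** Let $x\in K\setminus S$. By reflection and property 3, there is a conformal coordinate $\xi$, centred at $x$ and mapping a neighbourhood $W$ of $x$ onto a disc, such that
$$K\cap W=\{y=0\},\qquad1-u=|y|,\qquad y:=\operatorname{Im}\xi.$$
Take $W$ disjoint from $Y$. Let $\psi_\pm$ be the branches of $g^{-1}$ on $W$ that equal $\psi$ where $\pm y>0$. By property 2 they are different sections of a covering, so they differ at every point of $W$.

It follows that $\psi_+$ maps $\{y\le0\}$ into $K'$. Indeed, suppose $y(z)\le0$ and $\psi_+(z)=\psi(z')$ with $z'\notin K$. Applying $g$ gives $z=z'$. Then $y(z)<0$ and $\psi_+(z)=\psi_-(z)$, a contradiction.

So $\tilde A=F-U\circ\psi_+$ is holomorphic on $W$. By (10) and (12),
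$$\begin{aligned}|\tilde A|&\le t^Ce^{-(1+2\delta)ty}&&\text{for }y\ge3/t,\\ |U\circ\psi_+|&\le t^C\ \text{ and }\ |\tilde A|\le t^Ce^{t|y|}&&\text{for }y\le3/t.\end{aligned}$$

Since $|e^{-it\xi}|=e^{ty}$, the function $e^{-it\xi}\tilde A$ is polynomially bounded on all of $W$. It is exponentially small on a fixed disc in $\{y>0\}$. By the two-constants theorem, there is $a>0$ such that $|e^{-it\xi}\tilde A|\le e^{-at}$ for $|\xi|\le a$ and large $t$.

Hence $|\tilde A|\le1$ for $|\xi|\le a$, and so $|F|\le t^C$ on the lower half of this disc. Exchanging the two sides gives the same bound on an upper half-disc. Thus $|F|\le t^C$ on a fixed neighbourhood of $x$.

**Step 4: contradiction.** At each point of $S$, the function $F$ vanishes to order at least $\delta t$. Also $|F|\le e^t$ on $\Omega$. By Schwarz's lemma, $|F|\le e^{-t}$ on a fixed disc about each point of $S$.

By Step 3 and compactness, $|F|\le t^C$ on a fixed neighbourhood of $K$. Every component of $K$ meets $S$. The two-constants theorem therefore gives $\max_K|F|\to0$, contradicting $\max_K|F|=1$. This proves (11) and the theorem. ∎

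### Proof of Theorem 3

The condition $\sum ka_k\le1$ makes $g$ univalent on $|w|>r$. By Lemma 4, $\kappa\le c:=1/\log(1/r)$.

Give the coefficient $b_l$ weight $l+1$. By (1), $\gamma_{jk}$ is a polynomial in the $b_l$, homogeneous of weight $j+k$. So $D_n=\det(\gamma_{jk})_{j,k\le n}$ has weight $n(n+1)$. It follows that $D_n$ has degree at most $n$ in $b_n$, and that the coefficient of $b_n^n$ is a constant.

If all the other $b_l$ vanish, the matrix is antidiagonal with entries $b_n$. So that constant is $\pm1$, and
$$|D_n|=\prod_{i=1}^n|b_n-z_i|,$$
where the $z_i$ depend only on the other coefficients.

Condition on those coefficients. The probability that $|b_n-z_i|\le n^{-3}|b_n|$ for some $i$ is $O(n^{-2})$. By the Borel–Cantelli lemma, almost surely for all large $n$,
$$2^n\lambda_1\cdots\lambda_n\ge n!\,|D_n|\ge(n^{-3}a_nr^{n+1})^n.$$
This gives (9). ∎

## 7. Examples

### 7.1. Explicit rates

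In both examples below, property 3 of §6 follows from reflection symmetry.

For the hypotrochoid $g=w+aw^{-m}$ with $0<a<1/m$, the set $K$ is the star joining 0 to the $m+1$ finite critical values of $g$. The rate is $\exp(-2/\operatorname{cap}_\Omega K)$.

The curve $\{e^z:|z|=A\}$, with $0<A<\pi$, is the last example of [AKM], where the upper bound $A/(2\pi-A)$ is obtained for the rate. Here $K=[-\infty,0]$. So $\kappa$ is the capacity of the disc $|z|\le A$ in the strip $|\operatorname{Im}z|<\pi$. This strip has conformal radius 4 at 0, so the true rate $e^{-2/\kappa}$ is asymptotic to $A^2/16$ as $A\to0$.

### 7.2. The Grauert radius does not give the rate

Let $k_{p,\varrho}(w)$ equal $1/(w-p)$ for $|w-p|\ge\varrho$, and $\overline{(w-p)}/\varrho^2$ otherwise. This function is $\varrho^{-2}$-Lipschitz. For small $\varrho$, consider the bi-Lipschitz map
$$g=w+\tfrac14\varrho^2\,(k_{1/2,\varrho}+k_{-1/2,\varrho}).$$
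On $\Delta$ it equals a rational function $g_0$ with poles at $\pm\frac12$. It is conformal outside two discs of radius $\varrho$. So $\kappa\to0$ as $\varrho\to0$, and the true exponent $2/\kappa$ tends to infinity.

However, $\epsilon_\Gamma\le\pi^2/2$ for all these curves. Recall that $\epsilon_\Gamma$ is the supremum of the $\epsilon$ for which some regular parametrization $Q:\mathbb T\to\Gamma$ is holomorphic on $e^{-\epsilon}<|\tau|<e^\epsilon$, with $Q^{-1}(\Gamma)=\mathbb T$.

We may assume that $Q$ maps the outer half of this annulus into the exterior of $\Gamma$. By reflection, $\omega=g^{-1}\circ Q$ extends from the outer half to a holomorphic map of the inner half into $\mathbb D$, with $g_0\circ\omega=Q$. Hence $\omega$ omits $\pm\frac12$.

The core circle of the inner half has hyperbolic length $2\pi^2/\epsilon$. Its image winds around both $\pm\frac12$, so it has hyperbolic length at least 4 in $\mathbb D$. The Schwarz–Pick lemma gives $\epsilon\le\pi^2/2$.

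### 7.3. Exponential decay without analyticity

Let $p_j=1-2^{-j}$ and $\varrho_j=8^{-j^2}$, and put
$$g=w+\sum_{j\ge1}4^{-j}\varrho_j^2\,k_{p_j,\varrho_j}.$$
This map is bi-Lipschitz, and it is $C^\infty$ on $|w|\ge1$. The curve $g(\mathbb T)$ is not analytic, because the meromorphic continuation of $g|_\Delta$ has poles accumulating at 1. But
$$\kappa\le\sum_j\frac1{\log(2^{-j}/\varrho_j)}<\infty,$$
so the eigenvalues decay exponentially.

### 7.4. Cassini ovals

On lemniscates, $\mathcal K^*$ is known to have an infinite-dimensional kernel [EKS]. For the Cassini oval $\Gamma=\{|z^2-a|=1\}$, with $0<a<1$, the vanishing eigenvalues double the exponent.

Here $g=\sqrt{w^2+a}$ maps the complement of $K'=[-i\sqrt a,i\sqrt a]$ onto the complement of $K=[-\sqrt a,\sqrt a]$. Let $\zeta$ map $\mathbb D\setminus K'$ conformally onto an annulus $r<|\zeta|<1$, preserving $\mathbb T$ and commuting with the reflections in both axes. We show that
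$$\lambda_n=\frac{r^{4n-2}}{1+r^{8n-4}},\qquad\kappa=\frac1{\log(1/r)}.\tag{13}$$

*The eigenvalues.* On $|\zeta|=r$, the two banks of $K'$ are identified by $\zeta\mapsto-r^2/\zeta$, and those of $K$ by $\zeta\mapsto r^2/\zeta$. Put $\alpha_k=r^{2k}$ and $\beta_k=(-r^2)^k$.

The functions $e_k=\zeta^k+\beta_k\zeta^{-k}$, for $k\ge1$, are holomorphic in $\mathbb D$. Laurent expansion in $\zeta$ shows that they form an orthogonal basis of the Dirichlet space modulo constants. Likewise $f_k=\zeta^k+\alpha_k\zeta^{-k}$ is a holomorphic function of $z=g(w)$ inside $\Gamma$. On $\mathbb T$,
$$(1-\beta_k^2)f_k=(1-\alpha_k\beta_k)e_k+(\alpha_k-\beta_k)\bar e_k.$$
By (4) and Runge's theorem, $Te_k=\frac{\alpha_k-\beta_k}{1-\alpha_k\beta_k}\bar e_k$ modulo constants. The multiplier is 0 for even $k$ and $2r^{2k}/(1+r^{4k})$ for odd $k$. This gives the first formula in (13).

*The capacity.* Lemma 4 gives $\kappa\le\operatorname{cap}K'=1/\log(1/r)$. Conversely, let $c>\kappa$. The proof of Theorem 1(a) provides maps $g_j$, uniformly bounded on $\overline{\mathbb D}$, that tend to $g$ uniformly on $\mathbb T$. They are holomorphic outside regular compact sets of capacity less than $c$, with potentials $u_j$.

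Fix a small $\delta>0$. By the two-constants theorem, $g_j^2-w^2-a\to0$ uniformly on $\mathbb D\cap\{u_j\le1-\delta\}$. Let $L_j$ be the union of $\{u_j\ge1-\delta\}$ and the closed discs of radius $\delta$ about $\pm i\sqrt a$.

For large $j$, no Jordan curve in $\mathbb D\setminus L_j$ separates the two points $\pm i\sqrt a$. On such a curve $g_j^2$ would have the same winding number about 0 as $w^2+a$, namely $\pm1$, which is impossible for a square. So $L_j$ contains a continuum joining the two points.

By Grötzsch's theorem, the geodesic segment $K'$ has the least capacity among such continua. Hence
$$\operatorname{cap}K'\le\operatorname{cap}L_j\le\frac c{1-\delta}+O\Big(\frac1{\log(1/\delta)}\Big).$$
Letting $\delta\to0$ and $c\downarrow\kappa$ proves (13).

Thus $\lim\lambda_n^{1/n}=e^{-4/\kappa}$ for these ovals. Also $\lambda_1e^{2/\kappa}\to1$ as $a\to0$, so Theorem 1(a) is sharp for $n=1$.

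## References

[AAK] V. M. Adamyan, D. Z. Arov, M. G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem, *Mat. Sb.* 86 (1971), 34–75.

[Ah] L. V. Ahlfors, Remarks on the Neumann–Poincaré integral equation, *Pacific J. Math.* 2 (1952), 271–280.

[AKM] K. Ando, H. Kang, Y. Miyanishi, Exponential decay estimates of the eigenvalues for the Neumann–Poincaré operator on analytic boundaries in two dimensions, *J. Integral Equations Appl.* 30 (2018), 473–489.

[BS] S. Bergman, M. Schiffer, Kernel functions and conformal mapping, *Compositio Math.* 8 (1951), 205–249.

[BSY] L. Baratchart, H. Stahl, M. Yattselev, Weighted extremal domains and best rational approximation, *Adv. Math.* 229 (2012), 357–407; arXiv:1108.4363.

[EKS] P. Ebenfelt, D. Khavinson, H. S. Shapiro, An inverse problem for the double layer potential, *Comput. Methods Funct. Theory* 1 (2001), 387–401.

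[FKM] S. Fukushima, H. Kang, Y. Miyanishi, Decay rate of the eigenvalues of the Neumann–Poincaré operator, arXiv:2304.04772.

[Fl] H. Flanders, On spaces of linear transformations with bounded rank, *J. London Math. Soc.* 37 (1962), 10–16.

[JL] Y. Jung, M. Lim, A decay estimate for the eigenvalues of the Neumann–Poincaré operator using the Grunsky coefficients, *Proc. Amer. Math. Soc.* 148 (2020), 591–600; arXiv:1811.05070.

[Le] O. Lehto, *Univalent Functions and Teichmüller Spaces*, Springer, 1987.

[MR] Y. Miyanishi, G. Rozenblum, Eigenvalues of the Neumann–Poincaré operator in dimension 3: Weyl's law and geometry, arXiv:1812.00582.

[MS] Y. Miyanishi, T. Suzuki, Eigenvalues and eigenfunctions of double layer potentials, *Trans. Amer. Math. Soc.* 369 (2017), 8037–8059.

[Pa] O. G. Parfenov, Estimates of the singular numbers of the Carleson imbedding operator, *Mat. Sb.* 131 (1986), 501–518.

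[Po] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.

[Sc] M. Schiffer, The Fredholm eigen values of plane domains, *Pacific J. Math.* 7 (1957), 1187–1225.

[Sh] H. S. Shapiro, *The Schwarz Function and Its Generalization to Higher Dimensions*, Wiley, 1992.

[St] H. Stahl, Extremal domains associated with an analytic function I, II, and The structure of extremal domains associated with an analytic function, *Complex Variables Theory Appl.* 4 (1985), 311–354.
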